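\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Witt}{\mathbb{W}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\VFA}{\mathrm{VFA}}
\newcommand{\T}{\widetilde{\VFA}}
\newcommand{\NTP}{\mathrm{NTP}_2}
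\newcommand{\RV}{\mathrm{RV}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cl}{cl}

\title{Imaginaries in valued fields with a non-standard Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Valued difference fields, Frobenius, imaginaries, definable types, definable groupoids, $\NTP$}
\subjclass[2020]{Primary: 03C60; Secondary: 03C45, 12H10, 12J20}

\begin{document}

\begin{abstract}
We classify the imaginaries in the limit theory of algebraically closed valued fields with a Frobenius automorphism. In characteristic $p>0$ the geometric sorts turn out not to be sufficient. They account for every imaginary up to the action of a finite abelian $p$-group, and what is missing is described by Artin--Schreier--Witt theory. We also prove that this theory is $\NTP$ in every characteristic, and that forking equals dividing in it.
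\end{abstract}

\maketitle

\section{Introduction}

For a prime power $q$, let $K_q$ be an algebraically closed non-trivially valued field of the corresponding characteristic, equipped with the automorphism $\sigma(x)=x^q$. Each $K_q$ is a definitional expansion of a model of $\ACVF$. The sentences that hold in almost all of them form a much richer theory $\T$, the valued counterpart of $\ACFA$. It goes back to Hrushovski's work on the Frobenius, where valued difference fields govern the specialization of difference varieties. In characteristic zero it is covered by an Ax--Kochen--Ershov principle (see \cite{Az}). Positive characteristic is much harder and was treated by Dor and Hrushovski \cite{DHr}, who showed that in all characteristics $\T$ is decidable and is the model companion of the theory of valued fields with an $\omega$-increasing automorphism.

The purpose of this paper is to describe the interpretable sets of $\T$. For $\ACVF$ this was done by Haskell, Hrushovski and Macpherson \cite{HHM1}. They eliminated imaginaries in the \emph{geometric sorts} $\G$, which consist of the field, the spaces of lattices, and the reductions of lattices modulo the maximal ideal. The same sorts suffice for several valued fields with operators: existentially closed valued differential fields (Rideau \cite{Ri}), separably closed valued fields with Hasse derivations (Hils, Kamensky and Rideau \cite{HKR}), and the models of $\T$ of characteristic zero (Hils and Rideau-Kikuchi \cite{HR}). The last result uses elimination of field quantifiers relative to the leading terms, and to our knowledge the case of positive characteristic has remained open. For recent work on valued fields that are pseudo algebraically closed, see \cite{GL}.

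\medskip

In characteristic $p>0$ the answer involves one new ingredient. Let $\Witt_m$ denote the additive group of Witt vectors of length $m$, and let $\wp=\mathrm{Frob}_p-1$. If $f,g\in\Witt_m(K)$ satisfy $\sigma f-f=\wp g$, choose $z$ with $\wp z=f$ and put
\[
[f,g]:=\sigma z-z-g\ \in\ \Witt_m(\mathbb F_p)=\Z/p^m .
\]
This does not depend on $z$. An \emph{Artin--Schreier--Witt function} is obtained by substituting for $f$ and $g$ two $\ACVF$-definable functions of a tuple and its transforms under $\sigma$ (Definition~\ref{D:ASW}). Let $\G^+$ consist of the geometric sorts and the sorts of codes of these functions.

\begin{theoremA}[Theorem~\ref{T:EI}]
In characteristic $p>0$, the theory $\T$ weakly eliminates imaginaries in $\G^+$. Moreover, every imaginary $e$ is algebraic over $A=\G(\acl^{\eq}(e))$, and the automorphisms fixing $A$ act on the conjugates of $e$ through a finite abelian $p$-group.
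\end{theoremA}

The proof also works in characteristic zero. There the finite group is trivial, and one recovers the theorem of \cite{HR}. In positive characteristic the group really occurs. Let $k^\sigma$ be the fixed field of the residue field $k=\OO/\m\subseteq K/\m$.

\begin{theoremB}[Theorem~\ref{T:counter}]
In characteristic $p>0$, the pairs $(c,\ x+c\,\wp(k^\sigma))$, where $c\in k^\times$ and $x\in K/\m$, form an interpretable set that has no definable injection into a product of geometric sorts, even with parameters.
\end{theoremB}

Our starting point is the method of \cite{HKR}, which builds on \cite{Ri} and on the use of definable types by Hrushovski \cite{Hr2} and Johnson \cite{Jo}. One replaces a tuple by its prolongation, here $\nabla a=(\sigma^ia)_{i\in\Z}$. In the prolongation of any definable set one then finds an $\ACVF$-type which is definable over the algebraic closure of the code of the set. In \cite{HKR} this type determines a complete type, and weak elimination of imaginaries follows. In $\T$ it does not: its completions correspond to the ways of lifting $\sigma$ to an algebraic closure. We show that a definable set only sees a canonical finite Galois cover, and that the obstruction to defining this cover over geometric parameters is a groupoid definable in $\ACVF$. Its part of order prime to $p$ is always trivial (Proposition~\ref{P:tame}), and its $p$-part produces the new sorts.

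The link between definable groupoids and imaginaries in theories with an automorphism is due to Hrushovski \cite{Hr1}, who also treated linear structures of characteristic zero. That such obstructions are abelian is familiar from stable theories \cite{GK}. The description of definable sets by Galois covers and twisted conjugacy classes is as for $\ACFA$ \cite{CH,To}.

\medskip

The space of completions of a quantifier-free type carries a Haar measure, as it does over pseudofinite fields. This allows us to answer a second question. Chernikov and Hils \cite{ChHi} proved that $\T$ is $\NTP$ in characteristic zero, and Dor and Halevi \cite{DHa} extended this to contracting endomorphisms, again in characteristic zero. We remove this restriction for $\T$.

\begin{theoremC}[Theorem~\ref{T:NTP} and Corollary~\ref{C:fork}]
Every completion of $\T$ is $\NTP$, and forking equals dividing over every set of parameters.
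\end{theoremC}

Section~\ref{S:prelim} collects the results we use. In Section~\ref{S:types} we find definable types and describe their completions. Section~\ref{S:gerbes} takes place in $\ACVF$ and deals with groupoids of order prime to $p$. Theorems A, B and C are proved in Sections~\ref{S:EI}, \ref{S:counter} and \ref{S:NTP}, respectively.

\section{Preliminaries}\label{S:prelim}

All valued fields have equal characteristic, and $p$ denotes the characteristic exponent, so that $p=1$ in characteristic zero. We write $K$, $\OO$, $\m$, $k$ and $\Gamma$ for the field, the valuation ring, its maximal ideal, the residue field and the value group, and $\rv\colon K^\times\to\RV=K^\times/(1+\m)$ for the projection. The geometric sorts are $K$, the sets $S_n$ of $\OO$-lattices in $K^n$, and the sets $T_n=\bigsqcup_{s\in S_n}s/\m s$.

We work in a model $U$ of $\T$ such that both $U$ and its reduct to $\ACVF$ are sufficiently saturated and homogeneous. A subscript $0$ refers to this reduct, as in $\dcl_0$, $\acl_0$, $\tp_0$ and $\Aut_0(U/A)$. Sets of parameters are small, except when $U$ itself is used as a base.

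\subsection{Algebraically closed valued fields}

A \emph{valuation} on a $K$-vector space is a total preorder $\preceq$, invariant under non-zero scalars, such that $0$ is the unique least element, $P+Q\preceq\max(P,Q)$, and for $P\ne0$ we have $\lambda P\preceq P$ if and only if $\lambda\in\OO$. A basis $(e_i)$ is \emph{separating} if each $\sum\lambda_ie_i$ is equivalent to the largest of the $\lambda_ie_i$.

\begin{fact}\label{F:ACVF}
The following hold in $\ACVF$, where $A=\acl_0(A)$ is a set of geometric elements.
\begin{enumerate}
\item The theory eliminates quantifiers, is NIP, and eliminates imaginaries in $\G$ \cite{HHM1}.
\item A non-empty $A$-definable subset of $K$ has a point in $A$, or contains the generic type of an infinite $A$-definable ball, which is closed, open or all of $K$. This generic type is $A$-definable \cite{HHM1}.
\item Every type over $A$ has a global $A$-invariant extension \cite[Corollary~8.16]{HHM2}.
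\item If $\tp_0(x/U)$ is $A$-definable and $w\in\acl_0(Ax)$, then $\tp_0(xw/U)$ is $A$-definable \cite[\S2.3]{HL}.
\item The field $k$ is strongly minimal, and every definable map from $k^r$ to $K$ or to $S_n$ has finite image \cite[Lemma~2.6.2]{HHM1}.
\item Every definable valuation on a finite-dimensional vector space has a separating basis \cite{Jo}.
\end{enumerate}
\end{fact}

Let $M\models\ACVF$, let $c$ be a tuple of field elements, let $w\in\acl_0(Mc)$, and let $F=K(\dcl_0(Mcw))$. Then $F$ is perfect and henselian. Since $F^{\alg}$ is a model, $\dcl_0(F)=\dcl_0(Mcw)$ and $\acl_0(F)=\dcl_0(F^{\alg})$. So finite $F$-definable sets correspond to finite sets with a continuous action of the absolute Galois group $\Gal(F)$. In particular, $F$-definable torsors under a finite group $G$ are classified by $H^1(F,G)$.

\begin{lemma}\label{L:conn}
Let $A=\acl_0(A)$. Suppose that $\Aut_0(U/A)$ acts on a finite set, and that $\Aut_0(U/M)$ acts trivially for some small $M\supseteq A$. Then the action is trivial.
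\end{lemma}

\begin{proof}
Let $\tau\in\Aut_0(U/A)$. Take an $A$-invariant extension of $\tp_0(M/A)$ and let $M'$ realize it over $M\cup\tau(M)$. Then $M$ and $\tau(M)$ have the same type over $M'$, so $\tau\in\Aut_0(U/M')\Aut_0(U/M)$. The kernel of the action is normal, and hence contains both factors.
\end{proof}

\subsection{The non-standard Frobenius}

Let $\VFA$ be the theory of valued fields with an automorphism $\sigma$ such that $\sigma(\OO)=\OO$ and $\val(\sigma x)>n\val(x)$ for all non-zero $x\in\m$ and all $n$. Difference fields are always inversive.

\begin{fact}[Dor and Hrushovski \cite{DHr}]\label{F:VFA}
\mbox{}
\begin{enumerate}
\item The theory $\T$ of almost all $K_q$ is the model companion of $\VFA$.
\item Two models of $\T$ containing a common algebraically closed valued difference field $E$ are elementarily equivalent over $E$.
\item In a model of $\T$, both $k$ and $\Gamma$ are stably embedded. The first is a pure model of $\ACFA$, and the second is a pure ordered $\Q(\sigma)$-vector space.
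\end{enumerate}
\end{fact}

The analogue of (2) holds in $\ACFA$. In that theory, the algebraic closure of a set is the field-theoretic algebraic closure of the difference field it generates, and $\exists^\infty$ is eliminated \cite{CH}.

A set definable in $K_q$ is definable in $\ACVF$. So by (1), any first-order property shared by all definable families in $\ACVF$ holds for definable families in $\T$. We refer to this as \emph{transfer}.

\begin{definition}\label{D:ASW}
Let $p>1$, and write $\nabla_ru=(\sigma^iu)_{|i|\le r}$. A function $h\colon D\to\Z/p^m$, with $D\subseteq K^n$, is an \emph{Artin--Schreier--Witt function} if there are $r$, a set $D_0$ and maps $f,g\colon D_0\to\Witt_m(K)$, definable with parameters in $\ACVF$, such that $D=\{u\mid\nabla_ru\in D_0\}$ and
\[
h(u)=[f(\nabla_ru),g(\nabla_ru)]\quad\text{for all }u\in D.
\]
It is part of the definition that the right-hand side makes sense on $D$.
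\end{definition}

These functions fall into countably many $\emptyset$-definable families. The sorts of their codes, together with $\G$, make up $\G^+$.

\section{Definable types and their completions}\label{S:types}

\subsection{Density}

We use the following result in the form in which it is quoted in \cite[\S4.3]{HKR}.

\begin{fact}[{\cite[Proposition~9.6]{Ri}}]\label{F:dense}
Let $T'\supseteq\ACVF$ be a countable theory that eliminates imaginaries. Assume that $k$ and $\Gamma$ are stably embedded, and that the theories induced on $k$ and $\Gamma^{\eq}$ eliminate $\exists^\infty$. Let $\hA$ be algebraically closed in $T'$, and let $X$ be a non-empty strict pro-$\hA$-definable set of field elements. Then there is a global $\ACVF$-type which is consistent with $X$ and is $\hA$-definable in $T'$.
\end{fact}

\begin{proposition}\label{P:dense}
Let $\hA=\acl^{\eq}(\hA)\subseteq U^{\eq}$, let $A=\G(\hA)$, and let $X\subseteq K^n$ be non-empty and $\hA$-definable. Then there is $a\in X$, in an elementary extension of $U$, such that $\tp_0(\nabla a/U)$ is $A$-definable in $\ACVF$.
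\end{proposition}

\begin{proof}
The set $\nabla(X)$ is strict pro-definable, and Fact~\ref{F:dense} applies by Fact~\ref{F:VFA}(3). So we find $a\in X$ such that $\mathfrak p=\tp_0(\nabla a/U)$ is $\hA$-definable in $\T$.

Let $V$ be the space of polynomials over $U$ of degree at most $d$ in the variables $\nabla_rx$, modulo those vanishing at $a$. Comparing the values of polynomials at $a$ gives a valuation on $V$, definable in $\T$. By Fact~\ref{F:ACVF}(6) and transfer, it has a separating basis $(e_i)$. By transfer again, each $\OO$-module $\{\lambda\mid\lambda e_i\preceq e_j\}$ is $0$, $K$, $\mu\OO$ or $\mu\m$ for some $\mu$. Hence this valuation is definable in $\ACVF$, with parameters.

By quantifier elimination, $\mathfrak p$ is definable in $\ACVF$. Its defining formulas have geometric codes. These are fixed by $\Aut(U/\hA)$, and so lie in $A$.
\end{proof}

Note that $A=\acl_0(A)$ and $\sigma(A)=A$.

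\subsection{Completions}\label{S:compl}

Let $M\models\T$, possibly $M=U$, and let $a$ be a finite tuple of field elements in an elementary extension. The valued difference field $\KK=K(\dcl_0(M\nabla a))$ depends only on the quantifier-free type of $a$ over $M$. Let $\Sigma$ be the set of automorphisms of $\KK^{\alg}$ that extend $\sigma$. It is a torsor under $\Gal(\KK)$, acting by left multiplication. So it is a profinite space with a unique invariant probability measure $\mu$.

Since $\KK$ is henselian, each $s\in\Sigma$ preserves the valuation. The value group of $\KK^{\alg}$ is the divisible hull of that of $\KK$, so $(\KK^{\alg},s)\models\VFA$. This structure embeds in a model of $\T$, which is an elementary extension of $M$. By Fact~\ref{F:VFA}(2), the type of $a$ over $M$ in that model depends only on $s$. For an $M$-definable set $X$, let $\Sigma_X$ be the set of $s\in\Sigma$ for which this type lies in $X$.

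\begin{lemma}\label{L:compl}
\mbox{}
\begin{enumerate}
\item The map $X\mapsto\Sigma_X$ is a homomorphism of Boolean algebras. Each $\Sigma_X$ is clopen and stable under conjugation by $\Gal(\KK)$. If $a\in X$, then $\Sigma_X\neq\emptyset$.
\item Let $\tau\in\Aut(M)$ preserve the quantifier-free type of $a$. Extend $\tau$ to $\KK$ by fixing $\nabla a$, and let $\tilde\tau$ be any further extension to $\KK^{\alg}$. Then $s\mapsto\tilde\tau s\tilde\tau^{-1}$ is a permutation of $\Sigma$ which preserves $\mu$ and maps $\Sigma_X$ onto $\Sigma_{\tau X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar c$ enumerate $\KK^{\alg}$. Consider the compact space of complete types over $M$, in variables $\bar x$, which say that $\bar c\mapsto\bar x$ is an $M$-embedding of valued fields commuting with $\sigma$ on $\KK$. Such a type specifies an element of $\Sigma$. The resulting map to $\Sigma$ is continuous, and it is bijective by Fact~\ref{F:VFA}. So it is a homeomorphism, and $\Sigma_X$ is clopen.

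The remaining assertions follow by transport of structure, since $\tau$ commutes with $\sigma$ on $\KK$.
\end{proof}

\section{Gerbes in algebraically closed valued fields}\label{S:gerbes}

In this section everything is definable in $\ACVF$. Let $Z$ be a finite abelian group, written additively.

\begin{definition}
A \emph{$Z$-gerbe} over $A$ is an $A$-definable groupoid with a non-empty set of objects $Y\subseteq K^m$, in which each set of morphisms $I(y,y')$ is a $Z$-torsor, uniformly definably, and composition is equivariant in each argument.

A \emph{splitting} over $B\supseteq A$ is a $B$-definable family of $Z$-torsors $S(y)$, for $y\in Y$, with a $B$-definable action $I(y,y')\times S(y)\to S(y')$ of the groupoid which is equivariant in each argument.
\end{definition}

These are the connected groupoids of \cite{Hr1} with constant abelian automorphism groups. We will use three simple remarks.

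\begin{itemize}
\item A splitting of the restriction to a non-empty definable set $Y_1\subseteq Y$ extends canonically to $Y$. One takes for $S(y)$ the set of triples $(y_1,s,\iota)$ with $y_1\in Y_1$, $s\in S(y_1)$ and $\iota\in I(y_1,y)$, modulo the evident identifications.
\item An isomorphism between two splittings is determined by its value at one object, which is arbitrary. So these isomorphisms form a finite non-empty set. If both splittings are defined over $A=\acl_0(A)$, then so is every isomorphism.
\item If $Z_1\le Z$, then the sets $I(y,y')/Z_1$ form a $Z/Z_1$-gerbe.
\end{itemize}

The next lemma carries the one-dimensional case.

\begin{lemma}\label{L:Kummer}
Let $A=\acl_0(A)$, let $x$ be generic over $U$ in an infinite $A$-definable ball $\mathfrak b$, and let $w\in\acl_0(Ax)$ be a finite tuple. Let $\Aut_0(U/A)$ act on $F=K(\dcl_0(Uxw))$, fixing $x$ and $w$. If $n$ is prime to $p$, then every invariant class $\xi\in\RV(F)/\RV(F)^n$ has an invariant representative in $\RV(F)$.
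\end{lemma}

\begin{proof}
The action exists by Fact~\ref{F:ACVF}(4). Each element of $F$ is fixed by $\Aut_0(U/M)$ for some small $M$. By Lemma~\ref{L:conn}, it is enough to find a representative with a finite orbit. Note that $\RV(U)$ is divisible. Choose $a\in\mathfrak b(U)$.

Suppose first that $\mathfrak b$ is open or is $K$. Then $\rho=\rv(x-a)$ does not depend on $a$, and so is invariant. Also $\RV(U(x))=\RV(U)\rho^{\Z}$, and $F$ has residue field $k(U)$. So any representative $\phi$ of $\xi$ satisfies $\phi^e\in\RV(U)\rho^r$ for some $e\ge1$ and $r\in\Z$. Multiplying $\phi$ by an element of $\RV(U)$, we may assume that $\phi^e=\rho^r$. Then the orbit of $\phi$ is finite.

Suppose now that $\mathfrak b$ is closed. Let $\bar x=\res((x-a)/\lambda)$, where $\lambda\in U$ and $\val(\lambda)$ is the radius of $\mathfrak b$. The field $k(U)(\bar x)$ and its place at infinity do not depend on $a$ and $\lambda$. The separable closure of this field in $k(F)$ is the function field $k(\mathcal C)$ of a smooth projective curve over $k(U)$. Since $\Gamma(F)=\Gamma(U)$ is divisible and $k(F)$ is purely inseparable over $k(\mathcal C)$,
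\[
\RV(F)/\RV(F)^n=k(\mathcal C)^\times/k(\mathcal C)^{\times n}.
\]
Let $P$ be a place of $\mathcal C$ above infinity, with ramification index $e$. It has a finite orbit, so it is invariant by Lemma~\ref{L:conn}.

Let $f_0\in k(\mathcal C)^\times$ represent $\xi$. The functions $h$ such that $f_0h^n$ is regular outside $P$ form a vector space over $k(U)$, which is non-zero by Riemann--Roch. The orders at $P$ of its non-zero elements are bounded above, and the elements of maximal order span a line. So among the representatives of $\xi$ that are regular outside $P$, there is one, $f$, of maximal order $r$ at $P$, and it is unique up to a constant. Thus $\RV(U)f$ and $r$ are invariant.

The function $f^e\bar x^r$ is a unit at $P$. So we can choose $\phi\in\RV(U)f$ such that $\phi^e\rv(x-a)^r$ lies in $k(\mathcal C)$ and takes the value $1$ at $P$. This condition does not depend on $a$, because $\rv(x-a)/\rv(x-a')$ takes the value $1$ at infinity for all $a'\in\mathfrak b(U)$. It determines $\phi$ up to an $e$-th root of unity. Hence the orbit of $\phi$ is finite.
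\end{proof}

\begin{proposition}\label{P:tame}
If $A=\acl_0(A)$ and the order of $Z$ is prime to $p$, then every $Z$-gerbe over $A$ splits over $A$.
\end{proposition}

\begin{proof}
Treating each cyclic factor separately, we may assume that $Z$ is the group $\mu_n\subseteq A$ of $n$-th roots of unity. We argue by induction on $m$, where $Y\subseteq K^m$, for all $A$ at once. The case $m=0$ is trivial.

If the projection of $Y$ to the first coordinate has a point in $A$, we apply the induction hypothesis to the fiber over that point. Otherwise, by Fact~\ref{F:ACVF}(2), the projection contains an element $x$ which is generic over $U$ in an $A$-definable ball. Apply the induction hypothesis to the fiber over $x$, in an elementary extension of $U$. We obtain a splitting $S'$ of the whole gerbe, defined over $Axw$ for some finite tuple $w\in\acl_0(Ax)$. Let $F=K(\dcl_0(Uxw))$.

For $y\in Y(U)$, the torsor $S'(y)$ is $F$-definable. By Kummer theory and Hensel's lemma, it has a class
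\[
\xi\in H^1(F,\mu_n)=F^\times/F^{\times n}=\RV(F)/\RV(F)^n .
\]
This class does not depend on $y$, because $I(y,y')\subseteq U$ for $y,y'\in Y(U)$. It is therefore invariant under $\Aut_0(U/A)$. By Lemma~\ref{L:Kummer} it has an invariant representative $\phi$. The set $R$ of $n$-th roots of $\phi$ in $\RV$ is a $\mu_n$-torsor of class $\xi$.

Let $S(y)$ be the set of $F$-definable isomorphisms $R\to S'(y)$. This is a $\mu_n$-torsor, and the groupoid acts on these torsors by composition. It remains to see that $S$ is definable over $A$.

Each element of $S(y)$ has the form $\psi_d(x,w)$, where $\psi$ is a $\emptyset$-definable family and $d\in U$. Fix $\psi$. The set of pairs $(d,y)$ with $\psi_d(x,w)\in S(y)$ is definable, because $\tp_0(xw/U)$ is definable. It is invariant under $\Aut_0(U/A)$, because $\phi$ is. So it is $A$-definable. The same holds for equality between such elements, and for the actions of $\mu_n$ and of $I$. By compactness, finitely many families $\psi$ suffice for all $y$.
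\end{proof}

\section{Imaginaries}\label{S:EI}

Fix $e\in U^{\eq}$, and put $\hA=\acl^{\eq}(e)$ and $A=\G(\hA)$. Choose a $\emptyset$-definable map on some $K^n$ which takes the value $e$, and let $X$ be its fiber over $e$. Thus an automorphism $\tau$ of $U$ fixes $e$ as soon as $X\cap\tau X\ne\emptyset$.

Choose $a\in X$ as in Proposition~\ref{P:dense}, and let $\mathfrak p=\tp_0(\nabla a/U)$. We use the notation of \S\ref{S:compl} with $M=U$. The group $\Aut_0(U/A)$ acts on $\KK$, fixing $\nabla a$. Lemma~\ref{L:compl}(2) applies to every element of $\Aut(U/A)$.

\subsection{A canonical Galois cover}

Let
\[
N=\{g\in\Gal(\KK)\mid g\Sigma_X=\Sigma_X\}.
\]
This subgroup is open because $\Sigma_X$ is clopen, and it is normal because $\Sigma_X$ is stable under conjugation by $\Gal(\KK)$. Let $L$ be its fixed field. Let $G=\Gal(L/\KK)$, and let $Z$ be the center of $G$.

Let $s\in\Sigma$ and $s'\in\Sigma_X$. Writing $s=gs'$, we get $ss's^{-1}=gs'g^{-1}\in\Sigma_X$, and similarly $s^{-1}s's\in\Sigma_X$. So $s$ normalizes $N$, that is, $s(L)=L$. By Lemma~\ref{L:compl}(2), $L$ is also stable under every extension of an element of $\Aut(U/\hA)$.

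In this section, a \emph{$G$-torsor} is a finite set with a free transitive right action of $G$, both $\KK$-definable in $\ACVF$. Isomorphisms of $G$-torsors are required to be $\KK$-definable in $\ACVF$. A $G$-torsor is \emph{connected} if $\Gal(\KK)$ acts transitively on it, and then its automorphism group is $Z$. Two connected $G$-torsors with the same splitting field become isomorphic once the action on one of them is twisted by a suitable automorphism of $G$.

The conjugates of a primitive element of $L$ form a connected $G$-torsor with splitting field $L$. Write it as $W_b(\nabla a)$, where $W$ is a family definable in $\ACVF$ without parameters and $b\in K(U)^m$. We abbreviate $W_y(\nabla a)$ to $W_y$.

Every isomorphism $W_y\to W_{y'}$ has the form $\psi_d(\nabla a)$, with $\psi$ a $\emptyset$-definable family and $d\in U$. Since $\mathfrak p$ is $A$-definable, the condition that $\psi_d(\nabla a)$ is such an isomorphism is an $\ACVF$-formula in $(d,y,y')$ over $A$. So the relation $W_y\cong W_{y'}$ is a countable union of such formulas in $(y,y')$. The same is true with twisted actions.

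\begin{lemma}\label{L:inv}
For every $\tau\in\Aut_0(U/A)$, we have $W_{\tau b}\cong W_b$.
\end{lemma}

\begin{proof}
If $y$ realizes $\tp(b/\hA)$, then $W_y$ is connected with splitting field $L$. So $W_y\cong W_b^\gamma$, where $W_b^\gamma$ is the twist of $W_b$ by some $\gamma\in\Aut(G)$. By compactness, there are an $\hA$-definable set $D\ni b$ and finitely many $\ACVF$-formulas $R_j(y,y')$ over $A$ with two properties: each $R_j(y,y')$ implies $W_y\cong W_{y'}^{\gamma_j}$ for some fixed $\gamma_j$, and the sets $R_j(y,b)$ cover $D$.

Apply Proposition~\ref{P:dense} a second time, now to $D$. We get an $A$-definable $\ACVF$-type $\mathfrak q(y)$ consistent with $D$. It contains some $R_j(y,b)$, and hence also $R_j(y,\tau b)$. So some $y\in U$ satisfies both formulas, and $W_b^{\gamma_j}\cong W_y\cong W_{\tau b}^{\gamma_j}$.
\end{proof}

By compactness, there is a set $Y\ni b$, definable over $A$ in $\ACVF$, such that $W_y\cong W_b$ for all $y\in Y$. The set $\sigma Y$ is also $A$-definable. Any $s\in\Sigma$ maps $W_y$ onto
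\[
W'_{\sigma y}:=W_{\sigma y}(\sigma\nabla a).
\]
These $G$-torsors are isomorphic to one another, and they are connected with splitting field $s(L)=L$. We twist the action of $G$ on all of them by one automorphism, chosen so that they become isomorphic to $W_b$. Then there is $\alpha\in\Aut(G)$ such that each $s\in\Sigma$ induces bijections $W_y\to W'_{\sigma y}$ with $s(wg)=s(w)\alpha(g)$.

Take the disjoint union $Y\sqcup\sigma Y$ as a set of objects, and let $I(y,y')$ be the set of isomorphisms between the corresponding $G$-torsors. By compactness, finitely many families $\psi$ give all these isomorphisms. Equality and composition are $A$-definable, again because $\mathfrak p$ is. So we have a $Z$-gerbe over $A$.

The automorphism $\sigma$ of $U$ carries $\mathfrak p$ to its shift. It therefore carries the restriction of this gerbe to $Y$ onto its restriction to $\sigma Y$. Explicitly, for $y,y'\in Y$ and $\iota\in I(y,y')$,
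\[
\sigma(\iota)=s\iota s^{-1}\in I(\sigma y,\sigma y')\quad\text{for every }s\in\Sigma,
\]
and $\sigma(\iota+z)=\sigma(\iota)+\alpha(z)$ for $z\in Z$.

\subsection{Frobenius classes}

Let $\overline Z=Z/(\alpha-1)Z$. Suppose that $\Phi$ is a permutation of a $Z$-torsor with $\Phi(\iota+z)=\Phi(\iota)+\alpha(z)$. Then the class $\cl(\Phi)\in\overline Z$ of $\Phi(\iota)-\iota$ does not depend on $\iota$. It vanishes if and only if $\Phi$ has a fixed point.

\begin{definition}
A \emph{$\sigma$-object} is a pair $\beta=(y,\theta)$ with $y\in Y$ and $\theta\in I(\sigma y,y)$. Given $\sigma$-objects $\beta=(y,\theta)$ and $\beta'=(y',\theta')$, define a permutation of $I(y,y')$ by
\[
\Phi(\iota)=\theta'\,\sigma(\iota)\,\theta^{-1},
\]
and let $\langle\beta,\beta'\rangle=\cl(\Phi)\in\overline Z$.
\end{definition}

This pairing is $A$-definable in $\T$. Since the maps $\Phi$ respect composition,
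\[
\langle\beta,\beta''\rangle=\langle\beta,\beta'\rangle+\langle\beta',\beta''\rangle .
\]
Fix a $\sigma$-object $\beta_0=(b,\theta_0)$. It follows that
\[
\delta\colon\Aut(U/A)\to\overline Z,\qquad \delta(\tau)=\langle\beta_0,\tau\beta_0\rangle,
\]
is a homomorphism.

\begin{lemma}\label{L:kernel}
If $\delta(\tau)=0$, then $\tau(e)=e$.
\end{lemma}

\begin{proof}
For a $\sigma$-object $\beta=(y,\theta)$ and $s\in\Sigma$, let $\mathcal W(\beta,s)$ be the right $G$-set $W_y$ together with its permutation $\theta s$. We compare these as abstract structures.

We first check that the isomorphism class of $\mathcal W(\beta_0,s)$ determines whether $s\in\Sigma_X$. Every $G$-equivariant permutation of $W_b$ is induced by some $g\in\Gal(\KK)$, and $g$ commutes with the $\KK$-definable map $\theta_0$. So if $\mathcal W(\beta_0,s)\cong\mathcal W(\beta_0,s')$, then $s'$ agrees with some $gsg^{-1}$ on $W_b$, and hence on $L$. Thus $s'\in Ngsg^{-1}$, and $s\in\Sigma_X$ if and only if $s'\in\Sigma_X$.

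Now take $s\in\Sigma_X$ and put $s'=\tilde\tau s\tilde\tau^{-1}\in\Sigma_{\tau X}$. The map $\tilde\tau$ gives an isomorphism $\mathcal W(\beta_0,s)\cong\mathcal W(\tau\beta_0,s')$. Since $\delta(\tau)=0$, there is $\iota\in I(b,\tau b)$ with $\iota\theta_0=\tau(\theta_0)\sigma(\iota)$. Then
\[
\iota\,\theta_0s'=\tau(\theta_0)\,\sigma(\iota)\,s'=\tau(\theta_0)\,s'\iota ,
\]
so that $\mathcal W(\beta_0,s')\cong\mathcal W(\tau\beta_0,s')$. By the previous paragraph, $s'\in\Sigma_X$. Hence $\Sigma_{X\cap\tau X}\ne\emptyset$, so $X\cap\tau X\neq\emptyset$, and $\tau$ fixes $e$.
\end{proof}

\begin{lemma}\label{L:pgroup}
The image of $\delta$ is a $p$-group. In particular, it is trivial if $p=1$.
\end{lemma}

\begin{proof}
Let $Z'$ be the largest quotient of $Z$ of order prime to $p$. Then $\overline{Z'}=Z'/(\alpha-1)Z'$ is the largest such quotient of $\overline Z$. By Proposition~\ref{P:tame}, the induced $Z'$-gerbe on $Y\sqcup\sigma Y$ has a splitting $S$ over $A$.

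The restriction of this gerbe to $\sigma Y$ now has two splittings over $A=\sigma(A)$. One is the restriction of $S$. The other is the image under $\sigma$ of $S|_Y$, with the action of $Z'$ twisted by $\alpha^{-1}$. They are isomorphic over $A$. Composing an isomorphism with $\sigma$, we obtain bijections $m_y\colon S(y)\to S(\sigma y)$, for $y\in Y$, which are uniformly $A$-definable in $\T$ and satisfy
\[
m_y(t+z)=m_y(t)+\alpha(z),\qquad m_{y'}(\iota t)=\sigma(\iota)\,m_y(t)
\]
for $t\in S(y)$, $z\in Z'$ and $\iota\in I(y,y')$.

For a $\sigma$-object $\beta=(y,\theta)$, let $\kappa(\beta)=\cl(\theta m_y)\in\overline{Z'}$. If $\beta'=(y',\theta')$ is another one, then $\theta'm_{y'}(\iota t)=\Phi(\iota)\,\theta m_y(t)$. So the image of $\langle\beta,\beta'\rangle$ in $\overline{Z'}$ is $\kappa(\beta')-\kappa(\beta)$. As $\kappa$ is $A$-definable, $\kappa(\tau\beta_0)=\kappa(\beta_0)$ for all $\tau\in\Aut(U/A)$. Thus $\delta(\tau)$ has trivial image in $\overline{Z'}$.
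\end{proof}

The $\sigma$-objects lie in a product of geometric sorts. Pulling back to the field sort, we get a set $D\subseteq K^l$ and an $A$-definable surjection $\pi$ from $D$ onto the set of $\sigma$-objects. Here $D$ is defined by an $\ACVF$-formula in $(u,\sigma u)$ over $A$, and $\pi$ is definable in $\ACVF$.

\begin{lemma}\label{L:wild}
Assume that $p>1$, and let $\chi\colon\overline Z\to\Z/p^m$ be a surjective homomorphism. Then $h_\chi(u)=\chi\langle\beta_0,\pi(u)\rangle$ is an Artin--Schreier--Witt function on $D$.
\end{lemma}

\begin{proof}
Let $M\prec U$ be a small model containing $A$ and $\beta_0$. Let $u\in D$, write $\pi(u)=(y,\theta)$, and let $F=K(\dcl_0(M\nabla u))$. Note that $\sigma(F)=F$. Let $J$ be the quotient of $I(b,y)$ by the kernel of $Z\to\Z/p^m$. It is a $\Z/p^m$-torsor, $F$-definable in $\ACVF$.

The permutation $\Phi$ of $J$ is the composite of $\sigma\colon J\to\sigma(J)$ and of the map
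\[
\Psi\colon\sigma(J)\to J,\qquad \iota\mapsto\theta\iota\theta_0^{-1}.
\]
Both are equivariant, since $\chi\alpha=\chi$, and $\Psi$ is $F$-definable in $\ACVF$.

By Witt's theorem, $H^1(F,\Z/p^m)=\Witt_m(F)/\wp\Witt_m(F)$. So there are $f\in\Witt_m(F)$ and an $F$-definable isomorphism $j\colon\wp^{-1}(f)\to J$. The map
\[
j^{-1}\circ\Psi\circ\sigma(j)\colon\ \wp^{-1}(\sigma f)\to\wp^{-1}(f)
\]
is equivariant and $F$-definable. Hence it has the form $z\mapsto z-g$ with $g\in\Witt_m(F)$, and $\wp g=\sigma f-f$. For $z\in\wp^{-1}(f)$ we get
\[
j^{-1}\Phi j(z)=\sigma z-g=z+[f,g].
\]
Thus $h_\chi(u)=[f,g]$.

Now $f$, $g$ and $j$ are given by functions of some $\nabla_ru$ which are $M$-definable in $\ACVF$. The two conditions we used, that $j$ is an isomorphism and that $j^{-1}\Psi\sigma(j)$ is translation by $-g$, are expressed by an $\ACVF$-formula in $\nabla_{r+1}u$ over $M$. By compactness, finitely many such formulas cover $D$. We define $f$ and $g$ by cases accordingly.
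\end{proof}

\subsection{The classification}

\begin{theorem}\label{T:EI}
Let $e\in U^{\eq}$ and $A=\G(\acl^{\eq}(e))$.
\begin{enumerate}
\item The element $e$ is algebraic over $A$, and $\Aut(U/A)$ acts on its orbit through a finite abelian $p$-group. In characteristic zero, $e\in\dcl^{\eq}(A)$.
\item In positive characteristic, $e$ is definable over $A$ together with finitely many codes of Artin--Schreier--Witt functions, each algebraic over $e$. Hence $\T$ weakly eliminates imaginaries in $\G^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part follows from Lemmas~\ref{L:kernel} and \ref{L:pgroup}.

For the second, let $\chi$ be as in Lemma~\ref{L:wild}. For $\tau\in\Aut(U/A)$, we have $\tau(h_\chi)=h_\chi-\chi(\delta(\tau))$. So the code of $h_\chi$ is algebraic over $A$, and therefore over $e$. Suppose that $\tau$ fixes $A$ and all these finitely many codes. Then every $\chi$ vanishes on $\delta(\tau)$. As $\delta(\tau)$ has $p$-power order, it is $0$, and $\tau$ fixes $e$.
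\end{proof}

To obtain full elimination of imaginaries, one adds codes for finite sets of tuples from $\G^+$. We do not claim that the family $\G^+$ is minimal.

\begin{corollary}
Every set interpretable in $\T$ has a definable map to a product of geometric sorts whose fibers have bounded finite size.
\end{corollary}

\begin{proof}
Given $e$, choose a finite tuple from $A$ over which $e$ is algebraic. Its orbit over $e$ is a finite set of geometric tuples, and so has a geometric code by Fact~\ref{F:ACVF}(1). This code is definable over $e$, and $e$ is algebraic over it. We conclude by compactness.
\end{proof}

\section{The geometric sorts do not suffice}\label{S:counter}

In this section $p>1$. Define an equivalence relation on $k^\times\times K/\m$ by
\[
(c,x)\sim(c',x')\iff c=c'\ \text{ and }\ x-x'\in c\,\wp(k^\sigma).
\]

We write an element of a fixed product of geometric sorts as a pair $(s,v)$. Here $s$ lists its field coordinates and its lattices, including those underlying its coordinates in the sorts $T_n$. The vector $v$ lies in the product $V_s$ of the corresponding residue spaces.

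\begin{lemma}\label{L:linear}
In $\ACVF$, let $C=(s,v)$ be a definable map from $k^\times\times K/\m$ to a product of geometric sorts. Then there are $x\in K/\m$ and $s_0$ with the following properties.
\begin{enumerate}
\item The set $D=\{c\mid s(c,x+u)=s_0\text{ for all }u\in k\}$ is cofinite in $k$.
\item For each $u\in k$, the assignment $v(c,x)\mapsto v(c,x+u)$, for $c\in D$, extends to a linear map from the span of the vectors $v(c,x)$ to $V_{s_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The properties are first order, by the strong minimality of $k$. So we may work in a saturated model, with $C$ defined over a small model $M$. Let $x$ be the class of an element whose valuation is below $\Gamma(M)$. Any finite tuple from $k$ lies in a model $M'\supseteq M$ with the same value group, and there is only one type over $M'$ of elements with valuation below $\Gamma(M')$. So all the $x+u$, for $u\in k$, have the same type over $M\cup k$.

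Fix $c$. By Fact~\ref{F:ACVF}(5), the function $u\mapsto s(c,x+u)$ is constant on a cofinite set. So the formula ``$s(c,x')=s(c,x'+u')$ for all but finitely many $u'$'' holds for some $x'=x+u$. It then holds for all of them, and so $s(c,x+u)$ does not depend on $u$. The function $c\mapsto s(c,x)$ is also constant on a cofinite set. This gives (1).

For $c_i\in D$ and $\lambda_i\in k$, the relation $\sum\lambda_iv(c_i,x')=0$ is a formula in $x'$ over $M\cup k$. So it holds at $x$ if and only if it holds at $x+u$. This gives (2).
\end{proof}

\begin{lemma}\label{L:AS}
Let $k_1$ be an algebraically closed field of characteristic $p$, and let $u,c$ be algebraically independent over $k_1$. Then $z^p-z=u/c$ has no solution in the compositum $k_1(u)^{\alg}\,k_1(c)^{\alg}$.
\end{lemma}

\begin{proof}
A solution would be separable over $k_1(u,c)$, and so would lie in the compositum of the two separable closures. The Galois group of that compositum over $k_1(u,c)$ is $\Gal(k_1(u))\times\Gal(k_1(c))$, and any character of this product is a sum of characters of the factors. By Artin--Schreier theory,
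\[
u/c=f_1(u)+f_2(c)+\wp(h(u,c))
\]
for rational functions $f_1,f_2,h$ over $k_1$. Specialize $c$ to two distinct, sufficiently general values $c_1,c_2\in k_1^\times$ and subtract. We find that $(c_1^{-1}-c_2^{-1})u\in k_1+\wp(k_1(u))$. This is impossible, since every pole of a function in the right-hand side has order divisible by $p$.
\end{proof}

\begin{theorem}\label{T:counter}
In a model of $\T$ of characteristic $p>0$, there is no map $C$ from $k^\times\times K/\m$ to a product of geometric sorts, definable with parameters, whose fibers are the classes of $\sim$. Hence $\T$ does not weakly eliminate imaginaries in $\G$, whatever parameters are named.
\end{theorem}

\begin{proof}
Finite sets of geometric tuples are coded in $\G$. So weak elimination would imply elimination, and would provide such a map by compactness. It is therefore enough to prove the first assertion.

Suppose that $C$ exists in $U$. Apply transfer to Lemma~\ref{L:linear}, weakening ``$D$ is cofinite'' to ``$D+D=k$''. Choose a basis of $V_{s_0}$, and extend the linear maps in (2) by zero on a fixed complement. We obtain a definable set $D\subseteq k^\times$ with $D+D=k$, and definable maps $v\colon D\to k^n$ and $\rho\colon k\to\mathrm{M}_n(k)$, such that
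\begin{equation}\label{E:stab}
\rho(u)v(c)=v(c)\iff u\in c\,\wp(k^\sigma)\qquad\text{for all }c\in D,\ u\in k.
\end{equation}
By Fact~\ref{F:VFA}(3), these data are definable in the difference field $k$, over a small algebraically closed difference subfield $k_0$.

Since $D+D=k$, some $c\in D$ is transformally transcendental over $k_0$. Let $E_2=k_0(\nabla c)^{\alg}$. Choose $t\in k^\sigma$ transcendental over $E_2$, and put $u=ct$ and $E_1=k_0(\nabla u)^{\alg}$. The entries of $\rho(u)$ lie in $E_1$, and those of $v(c)$ lie in $E_2$.

Let $k_1$ be the algebraic closure of the field generated over $k_0$ by the elements $\sigma^i(c)/c=\sigma^i(u)/u$. Then $E_1=k_1(u)^{\alg}$ and $E_2=k_1(c)^{\alg}$, and $u,c$ are algebraically independent over $k_1$. By Lemma~\ref{L:AS}, a root $z$ of $z^p-z=t$ has degree $p$ over the difference field $E_1E_2$. So $\sigma$ extends from $E_1E_2$ to $E_1E_2(z)$ in one way with $\sigma z=z$, and in another with $\sigma z=z+1$.

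Embed these two difference fields in models of $\ACFA$. Both models are elementarily equivalent to $k$ over $E_1$, and also over $E_2$. So in both of them \eqref{E:stab} holds, $c$ lies in $D$, and $\rho(u)$ and $v(c)$ keep their values. But $t\in\wp(k^\sigma)$ holds in the first model and fails in the second. This contradicts \eqref{E:stab}.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item The classes of $\sim$ are cut out by Artin--Schreier--Witt functions in a transparent way. Lift $c$ and $x$ to $\tilde c,\tilde x\in K$, and let $f=(u-\tilde x)/\tilde c$. On the set where $f\in\OO$ and $\sigma f-f\in\m$, let $g$ be the unique element of $\m$ with $\wp g=\sigma f-f$. Then $[f,g]=0$ if and only if $u+\m\in x+c\,\wp(k^\sigma)$.
\item The hypothesis on $Z$ in Proposition~\ref{P:tame} cannot be dropped. If all gerbes over algebraically closed sets split in $\ACVF_{p,p}$, the proof of Lemma~\ref{L:pgroup} would give $\delta=0$ for every $e$, contradicting Theorem~\ref{T:counter}. So $\ACVF_{p,p}$ has finite generalized imaginaries, in the sense of \cite{Hr1}, which cannot be eliminated.
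\end{enumerate}
\end{remark}

\section{Forking and the tree property of the second kind}\label{S:NTP}

The characteristic is again arbitrary. Recall that $\varphi(x;y)$ has the \emph{tree property of the second kind} if there are an integer $l$ and an array $(b_{ij})_{i,j<\omega}$ such that each row $\{\varphi(x;b_{ij})\}_j$ is $l$-inconsistent, while $\{\varphi(x;b_{i,\eta(i)})\}_i$ is consistent for every $\eta\colon\omega\to\omega$. A theory is $\NTP$ if no formula has this property. As in \cite{ChHi}, we begin by using the fact that quantifier-free formulas are NIP.

\begin{theorem}\label{T:NTP}
Every completion of $\T$ is $\NTP$.
\end{theorem}

\begin{proof}
Suppose that $\varphi(x;y)$ has the tree property of the second kind. We may take $x$ and $y$ in the field sort. Pass to a Skolemization in a countable language. By Ramsey's theorem and compactness, there is an array $(b_{ij})_{i\in\omega_1,\,j\in\Q}$ whose rows are $l$-inconsistent and mutually indiscernible in the Skolemized theory, and there is a tuple $a$ satisfying $\varphi(a;b_{i0})$ for all $i$. Let $M_i\models\T$ be the Skolem hull of the $i$-th row. Every order automorphism of $\Q$ induces an automorphism of $M_i$.

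\begin{claim}
For some $i$, all these automorphisms preserve the quantifier-free type of $a$ over $M_i$, in the language of valued difference fields.
\end{claim}

\begin{proof}
Otherwise, for each $i$ there are a quantifier-free formula $\psi(x;z)$, a tuple $t$ of Skolem terms, and increasing tuples $\bar\jmath,\bar\jmath\,'$ of rationals such that
\[
\psi(a;t(b_{i\bar\jmath}))\wedge\neg\psi(a;t(b_{i\bar\jmath\,'})).
\]
The same $\psi,t,\bar\jmath,\bar\jmath\,'$ work for an infinite set $H$ of indices. By mutual indiscernibility, the type of $(b_{i\bar\jmath})_{i\in H}$ does not change if we replace $\bar\jmath$ by $\bar\jmath\,'$ in an arbitrary set of rows. So every subset of $H$ has the form $\{i\mid\psi(a';t(b_{i\bar\jmath}))\}$ for some $a'$, and $\psi$ has the independence property. But $\psi$ is an $\ACVF$-formula in some $\nabla_rx$ and $\nabla_rz$, and $\ACVF$ is NIP.
\end{proof}

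Fix such an $i$, and form the space $\Sigma$ of \S\ref{S:compl} for $a$ over $M_i$. Let $X_j$ be the set defined by $\varphi(x;b_{ij})$. The set $\Sigma_{X_0}$ is open and non-empty, so it has measure $\varepsilon>0$. By the claim and Lemma~\ref{L:compl}(2), every $\Sigma_{X_j}$ has measure $\varepsilon$. Among more than $l/\varepsilon$ of these sets, some $l$ have a common point. This contradicts the $l$-inconsistency of the row.
\end{proof}

In \cite{HKR}, the density of definable types yields global invariant types. Here it yields invariant measures.

\begin{corollary}\label{C:fork}
Let $B\subseteq U^{\eq}$. Every non-empty $B$-definable set has positive measure for some Keisler measure invariant under $\Aut(U/\acl^{\eq}(B))$. No type over $B$ forks over $B$, and a formula forks over $B$ if and only if it divides over $B$.
\end{corollary}

\begin{proof}
Let $\hA=\acl^{\eq}(B)$, and let $X$ be non-empty and $B$-definable. Pulling back to the field sort, we may assume that $X\subseteq K^n$. Choose $a\in X$ as in Proposition~\ref{P:dense}. By Lemma~\ref{L:compl}, the map $X'\mapsto\mu(\Sigma_{X'})$ is an $\hA$-invariant Keisler measure over $U$ which gives $X$ positive measure.

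A formula that divides over $\hA$ has measure zero, by the counting argument that ends the previous proof. Hence so does a formula that forks over $\hA$. So $X$ does not fork over $\hA$, nor therefore over $B$. Thus every set of parameters is an extension base. In an $\NTP$ theory, forking and dividing agree over extension bases \cite{CK}.
\end{proof}

\end{document}
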